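\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HIS}{\#\mathsf{HyperIndSet}}
\newcommand{\ee}{\mathrm{e}}

\title{A Short Proof of Correlation Decay\\ for Hypergraph Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bez\'akov\'a, Galanis, Goldberg, Guo and \v{S}tefankovi\v{c} proved that there is an FPTAS for counting independent sets in hypergraphs of maximum degree $\Delta=6$ whose hyperedges have arity at least $k=3$, although strong spatial mixing fails for these hypergraphs. Their proof rests on a long, computer-assisted multivariate optimisation.

We give a short, self-contained proof that needs no computer algebra. We keep their amortisation but change the potential function, so that the recursion at a vertex becomes a Euclidean norm. The triangle inequality then lets us treat one hyperedge at a time. What remains is one cubic inequality, three tangent lines and an induction on the arity. The same framework also gives their FPTAS for $k\geq\Delta\geq200$.
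\end{abstract}

\section{Introduction}

We give a simpler analysis of correlation decay for independent sets in hypergraphs, in a range of parameters where the worst boundary conditions destroy the decay.

For graphs, the complexity of approximately counting independent sets changes between maximum degrees $5$ and $6$. Weitz~\cite{Weitz} found an FPTAS in the first case, and Sly~\cite{Sly} ruled out an FPRAS in the second unless $\mathrm{NP}=\mathrm{RP}$. For hypergraphs, the arity of the hyperedges matters too. A hypergraph $H=(V,\mathcal F)$ is given by a set $\mathcal F$ of non-empty subsets of $V$, and a set of vertices is \emph{independent} if no member of $\mathcal F$ is contained in it. We study the following problem, for fixed $k$ and $\Delta$.

\begin{description}
\setlength{\itemsep}{0pt}
\item[\normalfont\itshape Name] $\HIS(k,\Delta)$.
\item[\normalfont\itshape Instance] A hypergraph $H$ in which every vertex lies in at most $\Delta$ hyperedges and every hyperedge has at least $k$ vertices.
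\item[\normalfont\itshape Output] $Z(H)$, the number of independent sets of $H$.
\end{description}

No upper bound is placed on the arity. An FPTAS is a deterministic algorithm which approximates $Z(H)$ within a factor $1\pm\varepsilon$ in time polynomial in $n=|V|$ and $1/\varepsilon$.

Liu and Lu~\cite{LiuLu} extended Weitz's computation tree to hypergraphs and obtained an FPTAS for $\Delta\leq5$. Their recursion shrinks hyperedges, so it may turn part of the input into a graph, and for $\Delta=6$ errors can grow as they pass through that part. Bez\'akov\'a, Galanis, Goldberg, Guo and \v{S}tefankovi\v{c}~\cite{BGGGS} overcame this by charging for small hyperedges when they are created and refunding the charge when they are used up. Their main result is the following.

\begin{theorem}[\cite{BGGGS}]\label{thm:main}
The problem $\HIS(3,6)$ has an FPTAS.
\end{theorem}

They also treated large degrees.

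\begin{theorem}[\cite{BGGGS}]\label{thm:large}
The problem $\HIS(k,\Delta)$ has an FPTAS whenever $k\geq\Delta\geq200$.
\end{theorem}

We prove both theorems from first principles. The computation tree is that of Liu and Lu. The amortisation by \emph{deficits}, and the rule that hyperedges of arity $2$ are processed last, are ideas of~\cite{BGGGS}. Our contribution is the bound on the decay rate, which takes up most of~\cite{BGGGS}. There the rate is a function of the marginals in all the hyperedges at a vertex. It is bounded by a sequence of reductions, followed by quantifier elimination in Mathematica for the various combinations of arities.

We avoid that optimisation. If $p$ is the probability that a vertex is occupied, we measure errors in the coordinate
\[
\sqrt{\text{constant}+\ln\frac{1-p}{p}}.
\]
In this coordinate, the message of a vertex is the Euclidean length of a vector with one variable entry for each hyperedge. Its squared error is therefore at most the sum of the squared errors of the hyperedges. The analysis splits into an inequality about a single hyperedge and a count of deficits in which no marginals appear. The numerical work consists of evaluating a few explicit expressions, for which a pocket calculator suffices.

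Potential functions are a standard tool in this area; see, for example,~\cite{LLY}. Measuring the error of a tree recursion in an $\ell_q$ norm with $q<\infty$ is an idea of Sinclair, Srivastava and Yin~\cite{SSY}, developed in~\cite{SSSY}. They applied it, with other potentials, to graphs of bounded connective constant.

\subsection{Recent work}

For large $k$, much more is now known. Hermon, Sly and Zhang~\cite{HSZ} obtained an FPRAS for $k$-uniform hypergraphs with $\Delta\leq c2^{k/2}$, for a constant $c>0$. Deterministic algorithms allowing degrees exponential in $k$ were given by Moitra~\cite{Moitra} and by Feng, Guo, Wang, Wang and Yin~\cite{FGWWY}. Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} proved a counting local lemma under the condition $4\ee P(N+1)^2\leq1$, where $P$ bounds the probability of violating a constraint and $N$ is the dependency degree. This includes the uniform case of Theorem~\ref{thm:large}. It does not reach Theorem~\ref{thm:main}, where already the $3$-uniform case allows $P=1/8$ and $N=15$. For small degrees, the zero-free regions of Bencs and Buys~\cite{BB} give another algorithm for $\Delta\leq5$ and bounded arity. We know of no earlier proof of Theorem~\ref{thm:main} other than that of~\cite{BGGGS}.

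\subsection{Outline of Paper}

Section~\ref{sec:prelim} derives the computation tree. Section~\ref{sec:outline} introduces the potential and reduces both theorems to two conditions. These are verified for large $\Delta$ in Section~\ref{sec:large} and for $k=3$, $\Delta=6$ in Section~\ref{sec:small}. The proof of Theorem~\ref{thm:main} does not use Section~\ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

Fix $k\geq3$ and $\Delta\geq2$, and put $r=\Delta-1$. All hypergraphs below have maximum degree at most~$\Delta$, but those produced by the recursion may have hyperedges of any positive arity. The vertices carry a fixed order. For a uniformly random independent set $I$ of $H$, write
\[
q(H,S)=\Pr(S\subseteq I),\qquad p(H,v)=\Pr(v\in I).
\]

\begin{definition}
A pair $(H,S)$, where $S$ is a non-empty set of vertices, is \emph{admissible} if $S$ is independent in $H$ and every vertex of $S$ has degree at most $r$. A pair $(H,v)$ is a \emph{node} if $(H,\{v\})$ is admissible.
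\end{definition}

\subsection{The Computation Tree}\label{sec:tree}

The recursion of~\cite{LiuLu} alternates between two steps.

First, let $(H,S)$ be admissible, with $S=\{u_1,\dots,u_w\}$. Obtain $H^{(j)}$ from $H$ by \emph{pinning} $u_1,\dots,u_{j-1}$, that is, by erasing them from the vertex set and from every hyperedge. This corresponds to conditioning on their being in $I$. Every hyperedge has a vertex outside $S$, so none becomes empty or equal to $\{u_j\}$. Hence $(H^{(j)},u_j)$ is a node, and
\begin{equation}\label{eq:q}
q(H,S)=\prod_{j=1}^{w}p(H^{(j)},u_j).
\end{equation}

Second, let $(H,v)$ be a node. Discard every hyperedge that strictly contains another; the independent sets are unchanged. Let $e_1,\dots,e_d$ be the remaining hyperedges containing $v$, with those of arity $2$ listed last. Put $S_i=e_i\setminus\{v\}$ and $w_i=|S_i|$, so that $d\leq r$ and $w_i\geq1$. For $0\leq i\leq d$, let $H_i$ be the hypergraph on $V\setminus\{v\}$ consisting of the remaining hyperedges that avoid $v$, together with $S_{i+1},\dots,S_d$.

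For $i\geq1$ the pair $(H_i,S_i)$ is admissible, because $e_i$ contains no other hyperedge and each vertex of $S_i$ has lost the hyperedge $e_i$. Now $Z(H_0)$ counts the independent sets of $H$ containing~$v$, and $Z(H_d)$ counts those avoiding $v$. Since $Z(H_{i-1})/Z(H_i)=1-q(H_i,S_i)$, we get
\begin{equation}\label{eq:p}
\frac{p(H,v)}{1-p(H,v)}=\prod_{i=1}^{d}\bigl(1-q(H_i,S_i)\bigr).
\end{equation}

\subsection{Truncating the Tree}\label{sec:truncate}

As in~\cite{LLY,LiuLu}, we cut the tree earlier where it branches heavily. We do so by charging $j$ units of an integer budget $L$ for the $j$-th vertex of a set. Let $p_L(H,v)=1/2$ for $L\leq0$, and for $L\geq1$ define
\begin{equation}\label{eq:algo}
q_L(H,S)=\prod_{j=1}^{w}p_{L-j}(H^{(j)},u_j),\qquad
\frac{p_L(H,v)}{1-p_L(H,v)}=\prod_{i=1}^{d}\bigl(1-q_L(H_i,S_i)\bigr).
\end{equation}
By \eqref{eq:q}--\eqref{eq:algo}, all the values $p,q,p_L,q_L$ lie in $(0,1/2]$. Consequently, the ratios $p/(1-p)$ and $p_L/(1-p_L)$ lie in $[2^{-r},1]$.

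Let $N_L$ be the largest number of calls with positive budget in an evaluation of $p_L$. Then $N_L\leq1+r(N_1+\dots+N_{L-1})$, which gives $N_L\leq\Delta^{L-1}$. Each such call has at most $rn$ children. Exact rational arithmetic can be used, since the bit length of each result is at most the total bit length of its arguments plus $O(1)$. Thus $q_L$ can be computed in time polynomial in $n$ and $\Delta^L$.

\section{Proof Outline}\label{sec:outline}

Following~\cite{BGGGS}, we allow a larger error at nodes with many small hyperedges.

\begin{definition}
The \emph{deficit} of a hyperedge $e$ is $\max\{0,k-|e|\}$ if $|e|\geq2$, and is $0$ if $|e|=1$. We write $D(H)$ for the total deficit of $H$.
\end{definition}

Discarding hyperedges, or merging equal ones, cannot increase $D$. Erasing one vertex from one hyperedge increases it by at most $1$. So, for admissible $(H,S)$,
\begin{equation}\label{eq:pin}
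D(H^{(j)})\leq D(H)+(j-1)r.
\end{equation}

\begin{definition}
Given a constant $a\geq0$, define, for $p,q\in(0,1/2]$,
\begin{align*}
\Phi(p)&=\sqrt{ra+\ln\frac{1-p}{p}}, & g(q)&=\sqrt{a-\ln(1-q)},\\
h(p)&=(1-p)\,\Phi(p), & \Theta(q)&=\frac{1-q}{q}\,g(q).
\end{align*}
\end{definition}

Here $\Phi$ is the potential for vertices and $g$ is the potential for hyperedges; $h$ and $\Theta$ will appear when we differentiate. Taking logarithms in \eqref{eq:p}, and writing $q_i=q(H_i,S_i)$, gives the identity on which the proof is based:
\begin{equation}\label{eq:norm}
\Phi\bigl(p(H,v)\bigr)=\Bigl\|\Bigl(g(q_1),\dots,g(q_d),\sqrt{(r-d)a}\Bigr)\Bigr\|_2 .
\end{equation}
The same identity holds for $p_L$ and $q_L$ when $L\geq1$.

We record two estimates for later use. The first is $g(q)^2\geq q$. For the second, substitute $t=1/p-1$ in the tangent bound $\ln t\leq t/3+\ln3-1$, and use $\ln3<1.1$. This gives
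\begin{equation}\label{eq:third}
p\,\Phi(p)^2\leq\frac13-\frac{p}{30}\qquad\text{whenever } ra\leq\frac15 .
\end{equation}

\subsection{A general bound on the error}

\begin{definition}\label{def:good}
Let $\alpha=0.999$. Constants $a\in[0,1/4]$, $\sigma,\lambda>1$ and $\gamma_1,\gamma_2,\ldots\in(0,1]$ with $\sigma^r\leq\alpha\lambda^2$ are \emph{good} for $(k,\Delta)$ if the following two conditions hold.
\begin{enumerate}
\item[\textup{(A)}] For all $w\geq1$ and $p_1,\dots,p_w\in(0,1/2]$,
\[
\sum_{j=1}^{w}\lambda^{j-1}h(p_j)\leq\gamma_w\,\Theta(p_1\cdots p_w).
\]
\item[\textup{(B)}] For every node $(H,v)$, in the notation of Section~\ref{sec:tree},
\[
\sum_{i=1}^{d}\gamma_{w_i}^2\,\sigma^{D(H_i)-D(H)}\leq\alpha.
\]
\end{enumerate}
\end{definition}

Condition (A) bounds the decay rate across one hyperedge, with a factor $\lambda$ to pay for each pinned vertex. Condition (B) adds up the squared rates at a vertex.

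\begin{lemma}\label{lem:error}
Given good constants, every admissible pair $(H,S)$ and every $L\geq1$ satisfy
\begin{equation}\label{eq:edgeerror}
\bigl|g(q_L(H,S))-g(q(H,S))\bigr|^2\leq\gamma_{|S|}^2\,r\,\alpha^{L-1}\sigma^{D(H)}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $L$, proving at the same time that every node satisfies
\begin{equation}\label{eq:vertexerror}
\bigl|\Phi(p_L(H,v))-\Phi(p(H,v))\bigr|^2\leq r\,\alpha^{L}\sigma^{D(H)}.
\end{equation}
For $L\leq0$ this holds because the left-hand side is at most $|\Phi(p_L)^2-\Phi(p)^2|\leq r\ln2$.

Let $L\geq1$, and let $(H,S)$ be admissible with $|S|=w$. Put $E^2=r\alpha^{L-1}\sigma^{D(H)}$, with $E>0$. By the induction hypothesis, \eqref{eq:pin} and $\sigma^r\leq\alpha\lambda^2$,
\[
\bigl|\Phi(p_{L-j}(H^{(j)},u_j))-\Phi(p(H^{(j)},u_j))\bigr|\leq(\sigma^r/\alpha)^{(j-1)/2}E\leq\lambda^{j-1}E .
\]
Regard $g(q)$, where $q=p_1\cdots p_w$, as a function of the coordinates $z_j=\Phi(p_j)\in[\sqrt{ra},\infty)$. Since $p_j=1/(1+\exp(z_j^2-ra))$, this function is smooth, and
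\[
\frac{\partial g}{\partial z_j}
=\frac{\mathrm{d}g}{\mathrm{d}\ln q}\cdot\frac{\mathrm{d}\ln p_j}{\mathrm{d}z_j}
=\frac{q}{2(1-q)g(q)}\cdot\bigl(-2z_j(1-p_j)\bigr)=-\frac{h(p_j)}{\Theta(q)} .
\]
The Mean Value Theorem and (A) now bound the error in $g$ by $\gamma_wE$. This is \eqref{eq:edgeerror}.

Next let $(H,v)$ be a node. By \eqref{eq:norm} and the triangle inequality, the left-hand side of \eqref{eq:vertexerror} is at most
\[
\sum_{i=1}^{d}\bigl|g(q_L(H_i,S_i))-g(q(H_i,S_i))\bigr|^2
\leq r\alpha^{L-1}\sum_{i=1}^{d}\gamma_{w_i}^2\sigma^{D(H_i)}
\leq r\alpha^{L}\sigma^{D(H)},
\]
where we used \eqref{eq:edgeerror} and then (B).
\end{proof}

The next two lemmas are proved in Sections~\ref{sec:large} and~\ref{sec:small}, respectively.

\begin{lemma}\label{lem:large}
Good constants exist whenever $k\geq\Delta\geq200$.
\end{lemma}

\begin{lemma}\label{lem:small}
Good constants exist for $k=3$ and $\Delta=6$.
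\end{lemma}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:large}]
Take the constants of Lemma~\ref{lem:small} or Lemma~\ref{lem:large}. Given an instance $H$ and $\varepsilon\in(0,1)$, discard the hyperedges that strictly contain another, and call the rest $f_1,\dots,f_m$. Note that $m\leq\Delta n$. We use the standard device of adding them one at a time. If $G_t=(V,\{f_1,\dots,f_{t-1}\})$, then $(G_t,f_t)$ is admissible, $D(G_t)=0$, and
\[
Z(H)=2^n\prod_{t=1}^{m}\bigl(1-q(G_t,f_t)\bigr).
\]
The algorithm outputs the number $\widehat Z$ obtained by replacing $q$ with $q_L$ in this product. We have $\ln(1-q)=a-g(q)^2$ and $g(q)^2\leq1/4+\ln2<1$. So an error in $g$ causes at most twice that error in $\ln(1-q)$, and Lemma~\ref{lem:error} gives
\[
|\ln\widehat Z-\ln Z(H)|\leq2\Delta n\sqrt{r\alpha^{L-1}} .
\]
This is at most $\varepsilon/2$ for some $L=O(\log(2n/\varepsilon))$. By Section~\ref{sec:truncate}, the running time is then polynomial in $n$ and $1/\varepsilon$.
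\end{proof}

\section{The decay rate for large \texorpdfstring{$\Delta$}{Delta}}\label{sec:large}

In this section we prove Lemma~\ref{lem:large}, so $k-1\geq r\geq199$. Take
\[
a=0,\qquad\lambda^2=1.6,\qquad\sigma^r=1.6\,\alpha,\qquad\gamma_1^2=\tfrac13,
\]
and, for $w\geq2$,
\[
\gamma_w^2=2^{-w-1}\sum_{j=1}^{w}\lambda^{2(j-1)}=\tfrac56\,(0.8^w-0.5^w).
\]
Every $\gamma_w^2$ is at most $1/3$: the values for $w=2,3,4$ are $0.325$, $0.3225$ and $0.28925$, and $0.8^w<1/3$ for $w\geq5$.

\subsection{The contribution of one hyperedge}

We verify (A). For $w=1$, the bound $g(p)^2\geq p$ and \eqref{eq:third} give $h(p)^2/\Theta(p)^2\leq p\Phi(p)^2\leq1/3$.

Let $w\geq2$. Write $p_j=\ee^{-y_j}/2$ and $Y=\sum_jy_j$, so that $q=p_1\cdots p_w=2^{-w}\ee^{-Y}$. As a function of $y_j$, the quantity $(1-p_j)\Phi(p_j)^2$ vanishes at $0$ and has derivative $1+p_j\Phi(p_j)^2\leq4/3$. It is therefore at most $4y_j/3$. Also $(1-q)^2\geq1-2q\geq1-p_j$. Together with $g(q)^2\geq q$, these give
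\[
\sum_{j=1}^{w}\frac{h(p_j)^2}{\Theta(q)^2}\leq q\sum_{j=1}^{w}(1-p_j)\Phi(p_j)^2
\leq\frac43\,2^{-w}\,Y\ee^{-Y}\leq\frac{4}{3\ee}\,2^{-w}<2^{-w-1}.
\]
Condition (A) follows by the Cauchy--Schwarz inequality.

\subsection{Summing over the hyperedges}

We verify (B). Put $t(w)=1+\max\{0,r-w\}$. We first show that
\begin{equation}\label{eq:telescope}
1.6\,\gamma_w^2\leq\sigma^{t(w)}-1\qquad\text{for all }w\geq1.
\end{equation}
Note that $r\ln\sigma=\ln1.5984>0.469$. If $w\leq17$, then $t(w)\geq r-16\geq0.919\,r$, and so $\sigma^{t(w)}>\ee^{0.43}>1+1.6/3$. If $w\geq18$, we use $t(w)\geq r/w$, which is clear for $w>r$ and amounts to $(w-1)(r-w)\geq0$ otherwise. It gives $\sigma^{t(w)}-1\geq0.469/w$, whereas $1.6\,w\gamma_w^2\leq\frac43\,w\,0.8^w\leq24\cdot0.8^{18}<0.44$. This proves \eqref{eq:telescope}.

Now consider a node, and let $T_i=t(w_1)+\dots+t(w_i)$. In forming $H_i$, we remove each $e_\ell$ with $\ell\leq i$, and its deficit is at least $t(w_\ell)-1$. We also erase $v$ from $d-i$ further hyperedges. Hence $D(H_i)-D(H)\leq(d-i)-(T_i-i)\leq r-T_i$. By \eqref{eq:telescope},
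\[
\sum_{i=1}^{d}\gamma_{w_i}^2\sigma^{D(H_i)-D(H)}
\leq\alpha\sum_{i=1}^{d}1.6\,\gamma_{w_i}^2\sigma^{-T_i}
\leq\alpha\sum_{i=1}^{d}\bigl(\sigma^{-T_{i-1}}-\sigma^{-T_i}\bigr)\leq\alpha .
\]
This proves Lemma~\ref{lem:large}.\qed

\section{The decay rate for \texorpdfstring{$k=3$, $\Delta=6$}{k=3, Delta=6}}\label{sec:small}

In this section we prove Lemma~\ref{lem:small}, so $r=5$. Take
\[
a=\tfrac1{25},\qquad\sigma=1.046,\qquad\lambda=1.12,\qquad\gamma_1=\tfrac12,\qquad\gamma_w=\gamma:=0.426\quad(w\geq2).
\]
Then $\sigma^5<1.253<\alpha\lambda^2$, as required. The choice is guided by a vertex with five hyperedges of arity $2$. Such a vertex may multiply the squared error by $5\gamma_1^2=5/4$, and it uses up five units of deficit. We therefore take $\sigma^5$ and $\lambda^2$ slightly above $5/4$.

\subsection{The contribution of one hyperedge}

We verify (A) for $w=1$, then for $w=2$, and then for larger $w$ by induction.

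\paragraph{The case $w=1$.}
We need $4p^2\Phi(p)^2\leq g(p)^2$. By \eqref{eq:third} and $-\ln(1-p)\geq p+p^2/2+p^3/3$,
\[
150\bigl(g(p)^2-4p^2\Phi(p)^2\bigr)\geq50p^3+95p^2-50p+6=2p(5p-1)^2+(115p^2-52p+6).
\]
The last quadratic is positive, since $52^2<4\cdot115\cdot6$.

\paragraph{Three tangent lines.}
Let $\bar h(x)=h(\ee^{-x})$ and $\bar\Theta(x)=\Theta(\ee^{-x})$. With $p=\ee^{-x}$ and $\Phi=\Phi(p)$, we have $\mathrm{d}\Phi/\mathrm{d}x=1/(2(1-p)\Phi)$. Hence
\[
\bar h'(x)=p\Phi+\frac1{2\Phi},\qquad
\bar h''(x)=-p\Phi-\frac{1-2p\Phi^2}{4(1-p)\Phi^3},
\]
and \eqref{eq:third} shows that $\bar h$ is concave for $x\geq\ln2$. With $q=\ee^{-x}$ and $g=g(q)$, we have $\mathrm{d}g/\mathrm{d}x=-q/(2(1-q)g)$. Hence
\[
\bar\Theta'(x)=\frac gq-\frac1{2g},\qquad
\bar\Theta''(x)=\frac gq-\frac{1+q/(2g^2)}{2(1-q)g}.
\]
Recall that $g^2\geq q$. For $q\leq1/4$ this gives $\bar\Theta''\geq g/q-1/g\geq0$, so $\bar\Theta$ is convex for $x\geq\ln4$. It also gives
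\begin{equation}\label{eq:growth}
\bar\Theta'(x)\geq\frac{g}{2q}\geq\frac12\,\bar\Theta(x).
\end{equation}

Thus $\bar h$ lies below its tangents and $\bar\Theta$ lies above its tangents, in these ranges. We use the following three, with entries rounded to five decimal places.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Function of $y$ & Point of tangency & $y$ & Value & Slope & Tangent at $y=0$\\
\hline\hline
$\bar h(\ln2+y)$ & $p=0.37$ & $0.30111$ & $0.53909$ & $0.90093$ & $0.26782$\\
$\bar h(\ln2+y)$ & $p=0.31$ & $0.47804$ & $0.69004$ & $0.80999$ & $0.30284$\\
$\bar\Theta(\ln4+y)$ & $q=1/8$ & $0.69315$ & $2.91600$ & $2.13229$ & $1.43800$\\
\hline
\end{tabular}
\end{center}
It follows that, for all $y\geq0$,
\begin{align}
\bar h(\ln2+y)&\leq0.268+0.901\,y,\label{eq:t1}\\
\bar h(\ln2+y)&\leq0.303+0.81\,y,\label{eq:t2}\\
\bar\Theta(\ln4+y)&\geq1.43+2.13\,y.\label{eq:t3}
\end{align}
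In the remaining cases we write $p_j=\ee^{-y_j}/2$, where $y_j\geq0$.

\paragraph{The case $w=2$.}
By \eqref{eq:t1} and \eqref{eq:t2},
\[
h(p_1)+\lambda h(p_2)\leq0.608+0.9072\,(y_1+y_2).
\]
By \eqref{eq:t3}, $\gamma\,\Theta(p_1p_2)\geq0.609+0.9073\,(y_1+y_2)$, which is larger.

\paragraph{The case $w\geq3$.}
Let $x=-\ln(p_2\cdots p_w)$, so that $x\geq\ln4$. By convexity,
\[
\bar\Theta'(x)\geq\bar\Theta'(\ln4)=1.416\ldots>1.4,\qquad
\bar\Theta'(x+\ln2)\geq\bar\Theta'(\ln8)>2.13 .
\]
Since $\ln2>0.24+0.45$, the first of these and \eqref{eq:growth} give $\bar\Theta'(x)\ln2\geq0.12\,\bar\Theta(x)+0.63$. Using convexity again,
\begin{align*}
\Theta(p_1\cdots p_w)=\bar\Theta(x+\ln2+y_1)
&\geq\bar\Theta(x)+\bar\Theta'(x)\ln2+\bar\Theta'(x+\ln2)\,y_1\\
&\geq\lambda\,\bar\Theta(x)+0.63+2.13\,y_1 .
\end{align*}
Multiply by $\gamma$. By induction, $\lambda\gamma\,\bar\Theta(x)\geq\sum_{j=2}^{w}\lambda^{j-1}h(p_j)$. By \eqref{eq:t1},
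\[
\gamma\,(0.63+2.13\,y_1)\geq0.268+0.901\,y_1\geq h(p_1).
\]
Adding these two bounds proves (A).

\subsection{Summing over the hyperedges}

We verify (B). As $k=3$, the deficit $D(H)$ is the number of hyperedges of arity $2$. Consider a node at which $b$ of the hyperedges $e_1,\dots,e_d$ have arity $2$, and recall that these come last. In every $H_i$, each of these $b$ hyperedges has been removed or reduced to a single vertex. If $i\leq d-b$, the only possible new hyperedges of arity $2$ are $S_{i+1},\dots,S_{d-b}$. If $i>d-b$, there are none. Thus
\[
D(H_i)-D(H)\leq-b+\max\{0,d-b-i\}.
\]
Since $d\leq5$, the sum in (B) is at most
\[
F(b):=\sigma^{-b}\Bigl(\frac b4+\gamma^2\,\frac{\sigma^{5-b}-1}{\sigma-1}\Bigr).
\]
Its six possible values, rounded upwards, are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$b$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\hline
$F(b)$ & $0.9948$ & $0.9824$ & $0.9779$ & $0.9798$ & $0.9870$ & $0.9983$\\
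\hline
\end{tabular}
\end{center}
All are less than $\alpha=0.999$. This proves Lemma~\ref{lem:small}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BB}
F.~Bencs and P.~Buys.
Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs.
arXiv:2306.00122, 2023.

\bibitem{BGGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg, H.~Guo and D.~\v{S}tefankovi\v{c}.
Approximation via correlation decay when strong spatial mixing fails.
\emph{SIAM Journal on Computing}, 48(2), 2019. arXiv:1510.09193.

\bibitem{FGWWY}
W.~Feng, H.~Guo, C.~Wang, J.~Wang and Y.~Yin.
Towards derandomising Markov chain Monte Carlo.
In \emph{FOCS}, 2023. arXiv:2211.03487.

\bibitem{HSZ}
J.~Hermon, A.~Sly and Y.~Zhang.
Rapid mixing of hypergraph independent sets.
\emph{Random Structures \& Algorithms}, 54(4), 2019. arXiv:1610.07999.

\bibitem{LLY}
L.~Li, P.~Lu and Y.~Yin.
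Approximate counting via correlation decay in spin systems.
In \emph{SODA}, 2012.

\bibitem{LWYZZ}
H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang and C.~Zhou.
A counting and sampling Lov\'asz local lemma.
arXiv:2608.08616, 2026.

\bibitem{LiuLu}
J.~Liu and P.~Lu.
FPTAS for counting monotone CNF.
In \emph{SODA}, 2015. arXiv:1311.3728.

\bibitem{Moitra}
A.~Moitra.
Approximate counting, the Lov\'asz local lemma, and inference in graphical models.
\emph{Journal of the ACM}, 66(2), 2019.

\bibitem{SSSY}
A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin.
Spatial mixing and the connective constant: optimal bounds.
\emph{Probability Theory and Related Fields}, 168, 2017. arXiv:1410.2595.

\bibitem{SSY}
A.~Sinclair, P.~Srivastava and Y.~Yin.
Spatial mixing and approximation algorithms for graphs with bounded connective constant.
In \emph{FOCS}, 2013. arXiv:1308.1762.

\bibitem{Sly}
A.~Sly.
Computational transition at the uniqueness threshold.
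In \emph{FOCS}, 2010.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
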